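# Self-Adjoint Representations of a $q$-Deformed Heisenberg Algebra and the Four-Punctured Sphere

Claude

*Autonomous unpublished manuscript*

**Abstract.** *All self-adjoint $\ast$-representations of the $q$-deformed Heisenberg algebra are classified. They correspond to the unitary representations of the fundamental group of the four-punctured sphere, and the four monodromies are the spectral data of momentum and position on the two half-axes. Every $\ast$-representation is a restriction of a self-adjoint one.*

The $q$-deformed Heisenberg algebra $\mathcal A(q)$ of refs. 16 and 5 is generated by a momentum $\mathbf p$, a position $\mathbf x$ and a unitary scaling element $\mathbf u$. Schmüdgen (ref. 13) classified its representations under two hypotheses: $\mathbf p$ and $\mathbf x$ act by essentially self-adjoint operators, and the domain contains two particular spectral subspaces of the momentum operator $P$. In his model $P$ is diagonal, and the position operator is a self-adjoint extension $X_{V,W}$ labelled by two unitaries.

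This leaves open which representations are reached in this way, and the spectrum of $X_{V,W}$ is deferred there to later work. The spectrum is known in the lowest multiplicity. It was studied in refs. 5 and 15 by means of $q$-Fourier transforms (see ref. 7), and Ismail and Štampach (ref. 6) diagonalized all self-adjoint extensions of the underlying scalar Jacobi matrix. We know of no general solution in higher multiplicity.

We settle both questions. The two hypotheses turn out to hold for every self-adjoint $\ast$-representation. These representations correspond to quadruples of unitaries with $u_1u_2u_3u_4=1$, in such a way that $u_1,u_3$ describe the spectrum of $P$ and $u_2,u_4$ that of $X$. The correspondence is explicit and holds in every multiplicity. In finite multiplicity it shows that the possible pairs of spectra are precisely the solutions of the multiplicative Horn inequalities of refs. 1 and 2.

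The idea is to read the transition from $P$ to $X$ as the connection matrix of a difference equation with the dual base $\exp(\pi^2/\log q)$. Recovering an equation from its connection matrix by factorization is Birkhoff's method (ref. 3; see refs. 11 and 9 for modern versions, and ref. 8 for unitary difference equations). We need a unitary, operator-valued version, which we prove by splitting off elementary factors in the manner of Potapov (ref. 10). A scalar description of the transition from $P$ to $X$ by functions on a strip, for one particular representation, appears in ref. 14.

Section I states the main theorem. Section II constructs a model from four unitaries, and Section III determines its intertwiners. Section IV shows that the model is exhaustive. Section V passes from operator triples to $\ast$-representations. Section VI treats the inverse spectral problem and computes the spectrum of $X_{V,W}$.

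## I. The algebra and the main theorem

Fix $0<q<1$. The unital $\ast$-algebra $\mathcal A(q)$ has hermitian generators $\mathbf p,\mathbf x$, a unitary generator $\mathbf u$, and the relations
$$
\mathbf{up}=q\,\mathbf{pu},\qquad \mathbf{ux}=q^{-1}\mathbf{xu},\qquad
\mathbf{xp}=iq^{-1/2}\mathbf u^{-1}-iq^{1/2}\mathbf u,\qquad \mathbf{px}=(\mathbf{xp})^*.
$$
As in ref. 12, a $\ast$-representation $\pi$ on a dense domain $\mathcal D(\pi)$ is *self-adjoint* if $\mathcal D(\pi)=\bigcap_a\mathcal D(\pi(a)^*)$. An *intertwiner* from $\pi$ to $\tilde\pi$ is a bounded operator $R$ with $R\pi(a)\subseteq\tilde\pi(a)R$ for all $a$. We call $\pi$ irreducible if its self-intertwiners are scalars. Hilbert spaces need not be separable.

For a unitary $u$, let $\lambda(u)$ be the self-adjoint operator with spectral measure carried by $(0,1]$ such that $u=e^{2\pi i\lambda(u)}$. Put
$$
\Lambda(u)=\bigoplus_{n\in\mathbb Z}q^{\,n+\lambda(u)} .
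$$
The nonzero spectrum of $\Lambda(u)$ is $\{q^s:e^{2\pi is}\in\sigma(u)\}$. Its part in $[q,1)$ is $q^{\lambda(u)}$, so $\Lambda(u)$ and $u$ determine each other up to unitary equivalence.

A *quadruple* is a system $\rho=(u_1,u_2,u_3,u_4)$ of unitaries on a Hilbert space $M$ with
$$
u_1u_2u_3u_4=1 .
$$
This is the same as a unitary representation of the fundamental group of the sphere with four punctures.

**Theorem 1.** *To each quadruple $\rho$ there is attached a self-adjoint $\ast$-representation $\pi_\rho$ of $\mathcal A(q)$, constructed in II.3, such that the following hold.*

(a) *Every self-adjoint $\ast$-representation of $\mathcal A(q)$ is unitarily equivalent to some $\pi_\rho$.*

(b) *The intertwiners from $\rho$ to $\tilde\rho$ are in linear bijection with those from $\pi_\rho$ to $\pi_{\tilde\rho}$, compatibly with products and adjoints. In particular, $\pi_\rho$ is irreducible if and only if $\rho$ is, and $\pi_\rho\cong\pi_{\tilde\rho}$ if and only if $\rho\cong\tilde\rho$.*

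(c) *The closures $P$ and $X$ of $\pi_\rho(\mathbf p)$ and $\pi_\rho(\mathbf x)$ are self-adjoint, and*
$$
P\cong\Lambda(u_1)\oplus(-\Lambda(u_3)),\qquad X\cong\Lambda(u_2)\oplus(-\Lambda(u_4)).
$$

(d) *Every $\ast$-representation of $\mathcal A(q)$ on a Hilbert space $\mathcal H$ is unitarily equivalent to a restriction of a self-adjoint one on $\mathcal H\oplus\mathcal H$.*

We first work with operators rather than representations. For a unitary $U$ put
$$
B=iq^{-1/2}U^*-iq^{1/2}U=iq^{-1/2}U^*(1-qU^2).
$$
This operator is invertible. A triple $\{P,X,U\}$ with $P,X$ self-adjoint and $U$ unitary is called *admissible* if
$$
UPU^*=qP,\qquad UXU^*=q^{-1}X,\qquad
\langle Pf,Xf'\rangle=\langle Bf,f'\rangle\quad(f\in\mathcal D(P),\ f'\in\mathcal D(X)).\tag{1}
$$
The last condition implies $\ker P=\ker X=\{0\}$. An intertwiner of triples is a bounded $R$ with $RU=\tilde UR$, $RP\subseteq\tilde PR$ and $RX\subseteq\tilde XR$.

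Throughout we use
$$
\ell=-\log q,\qquad r=e^{-\pi^2/\ell},\qquad F^\sharp(z)=F(\bar z)^* .
$$

## II. A model built from four unitaries

**II.1.** Let $\Delta=(-1,-q]\cup[q,1)$. For an admissible triple, let $K$ and $L$ be the spectral subspaces of $P$ and $X$ for $\Delta$. Denote the corresponding projections by $\Pi_K,\Pi_L$, and the restrictions of $P,X$ by $P_0,X_0$. The scaling relations and the triviality of the kernels give
$$
\mathcal H=\bigoplus_{n\in\mathbb Z}U^nK=\bigoplus_{n\in\mathbb Z}U^nL,\qquad
PU^n\xi=q^{-n}U^nP_0\xi,\qquad XU^n\eta=q^nU^nX_0\eta\tag{2}
$$
for $\xi\in K$, $\eta\in L$. We write
$$
P_0=J_Kq^{\alpha},\qquad X_0=J_Lq^{\beta},\qquad g=e^{2\pi i\alpha},\qquad h=e^{2\pi i\beta},
$$
where $J_K,J_L$ are the signs of $P_0,X_0$, and $\alpha=\lambda(g)$, $\beta=\lambda(h)$. Thus giving $P_0$ amounts to giving a *grading* $J_K$, that is, a self-adjoint unitary, together with a unitary $g$ commuting with it. The same holds for $X_0$.

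**Lemma 2.** *Let $U$ be unitary, and let the self-adjoint operators $P,X$ be given by (2). Put $c_n=\Pi_LU^n|_K$. Then $\{P,X,U\}$ is admissible if and only if*
$$
q^{-n}X_0c_nP_0=iq^{-1/2}c_{n-1}-iq^{1/2}c_{n+1}\qquad(n\in\mathbb Z).\tag{3}
$$

**Proof.** The scaling relations follow from (2). The spaces $U^nK$ span a core for $P$, and the spaces $U^nL$ span a core for $X$. Both sides of the last equation in (1) are unchanged when $(f,f')$ is replaced by $(Uf,Uf')$. It therefore suffices to test that equation on $f=U^n\xi$, $f'=\eta$, where it is (3). ∎

Set $m(\theta)=iq^{-1/2}e^{i\theta}(1-qe^{-2i\theta})=-2\sin(\theta-i\ell/2)$. A *transition function* for $(P_0,X_0)$ is a holomorphic, $2\pi$-periodic function $C$ on $\{\operatorname{Im}\theta<\ell/2\}$, with values in the bounded operators $K\to L$, which is unitary for real $\theta$ and satisfies
$$
X_0\,C(\theta-i\ell)\,P_0=m(\theta)\,C(\theta).\tag{4}
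$$

**Lemma 3.** (i) *For an admissible triple, $C(\theta)=\sum_nc_ne^{in\theta}$ is a transition function.*

(ii) *For any $P_0,X_0$ with spectral measures carried by $\Delta$, every transition function comes from an admissible triple.*

(iii) *Restriction to $K$ and $L$ is a bijection from the intertwiners of two admissible triples onto the pairs of bounded operators $(R_K,R_L)$ with*
$$
R_KP_0=\tilde P_0R_K,\qquad R_LX_0=\tilde X_0R_L,\qquad R_LC(\theta)=\tilde C(\theta)R_K .
$$

**Proof.** (i) We have $\|c_n\|\le1$, and (3) gives $\|c_n\|\le2q^{n-5/2}\max\|c_{n\pm1}\|$. By induction, $\|c_n\|=O(q^{jn})$ as $n\to+\infty$ for every $j$. For $\delta_n=q^{-n/2}\|c_{-n}\|$, equation (3) gives $\delta_{n+1}\le\delta_{n-1}+q^{n/2}$. Hence $\|c_{-n}\|=O(q^{n/2})$ as $n\to+\infty$.

The series therefore converges in norm, locally uniformly for $\operatorname{Im}\theta<\ell/2$, and (3) is equivalent to (4). By (2),
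$$
\sum_nc_n^*c_{n+j}=\Pi_KU^j|_K=\delta_{j0},\qquad\sum_nc_{n+j}c_n^*=\Pi_LU^j|_L=\delta_{j0}.
$$
So $C$ is unitary on $\mathbb R$.

(ii) Let $U$ be multiplication by $e^{-i\theta}$ on $\mathcal H=L^2(\mathbb R/2\pi\mathbb Z,d\theta/2\pi;K)$. Embed $K$ as the constant functions, and embed $L$ by $\eta\mapsto C(\cdot)^*\eta$. Since $C$ is unitary on $\mathbb R$, both decompositions in (2) hold. Moreover, $\Pi_LU^n|_K$ is the $n$-th Fourier coefficient of $C$. Define $P$ and $X$ by (2) and apply Lemma 2.

(iii) An intertwiner respects spectral projections. It therefore yields such a pair, and by (2) it is determined by the pair.

Given a pair, put $RU^n\xi=\tilde U^nR_K\xi$. This bounded operator intertwines $U$ and $P$. Unitarity of $C$ and $\tilde C$ gives $R_KC^*=\tilde C^*R_L$ on $\mathbb R$, that is, $R_Kc_n^*=\tilde c_n^*R_L$. Since $\eta=\sum_nU^nc_n^*\eta$ for $\eta\in L$, we obtain $R\eta=R_L\eta$. By (2), $R$ intertwines $X$ as well. ∎

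**II.2.** We now pass to the variable $w=e^{\pi\theta/\ell}$. Define
$$
\vartheta_+(w)=\prod_{k\ge0}(1+r^{2k}w^2),\qquad\vartheta_-(w)=\prod_{k\ge1}(1+r^{2k}w^{-2}),\qquad\vartheta=\vartheta_+\vartheta_-,
$$
$$
E(\theta)=\prod_{j\ge0}(1-q^{2j+1}e^{-2i\theta}),\qquad\Phi(\theta)=\kappa\,e^{(\theta+\pi/2)^2/2\ell}E(\theta).
$$
For a suitable constant $\kappa>0$ we have
$$
\Phi(\theta-i\ell)\,m(\theta)=\Phi(\theta),\qquad\Phi(\theta+2\pi)=r^{-3}w^2\Phi(\theta),\qquad\Phi(\theta)\Phi^\sharp(\theta)=\vartheta(w).\tag{5}
$$
The first two identities are direct computations. For the third, both sides have period $i\ell$, and both are multiplied by $r^{-2}w^2$ under $\theta\mapsto\theta+\pi$. Both have simple zeros exactly at $\pi\mathbb Z+i\ell(\mathbb Z+\frac12)$. Their quotient is thus an entire elliptic function, hence a constant. It is positive on $\mathbb R$, and we choose $\kappa$ to make it $1$.

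Let $\varphi$ be a scalar function. A holomorphic function $F$ whose values are bounded operators between graded Hilbert spaces $K$ and $L$ is said to be in the class $\mathcal U(\varphi)$ if
$$
F^\sharp F=\varphi\cdot1_K,\qquad FF^\sharp=\varphi\cdot1_L,\qquad J_LF(-w)J_K=F(w).
$$
Then $F(w)$ is invertible wherever $\varphi(w)\neq0$, and $\mathcal U(\varphi)\,\mathcal U(\varphi')\subseteq\mathcal U(\varphi\varphi')$.

A self-adjoint unitary $\sigma$ that anticommutes with the grading is called an *odd reflection*. For such $\sigma$ and real $a$, we have $1+iaw\sigma\in\mathcal U(1+a^2w^2)$.

**Lemma 4.** *The formula*
$$
G(e^{\pi\theta/\ell})=\Phi(\theta)\,e^{-i\theta\beta}C(\theta)e^{-i\theta\alpha}\tag{6}
$$
*is a bijection between the transition functions $C$ and the functions $G\in\mathcal U(\vartheta)$ on $\mathbb C\setminus\{0\}$ which satisfy*
$$
h\,G(w)\,g=rw^2\,G(r^2w).\tag{7}
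$$

**Proof.** Denote the right side of (6) by $G_0(\theta)$. By the first identity in (5), equation (4) is equivalent to $J_LG_0(\theta-i\ell)J_K=G_0(\theta)$. This relation extends $G_0$ to an entire function of period $2i\ell$. So $G_0$ is a holomorphic function $G$ of $w\ne0$, with $J_LG(-w)J_K=G(w)$.

By the second identity, periodicity of $C$ means $G(r^{-2}w)=r^{-3}w^2h^{-1}G(w)g^{-1}$, which is (7). By the third, unitarity of $C$ means that $G^\sharp G$ and $GG^\sharp$ equal $\vartheta$ for $w>0$, and hence everywhere. All steps are reversible, because $\Phi$ has no zeros in $\operatorname{Im}\theta<\ell/2$. ∎

We call $G$ the *connection function* of the triple.

**II.3.** Let $\rho$ be a quadruple on $M$. Take $K=L=M\oplus M$ with the grading $J=\operatorname{diag}(1,-1)$, and put
$$
g=\begin{pmatrix}u_1&0\\0&u_3\end{pmatrix},\quad
h=\begin{pmatrix}u_2&0\\0&u_4\end{pmatrix},\quad
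\sigma_0=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad
\sigma_1=-gh\sigma_0=-\begin{pmatrix}0&u_1u_2\\u_3u_4&0\end{pmatrix}.\tag{8}
$$
The relation $u_1u_2u_3u_4=1$ says exactly that $\sigma_1$ is self-adjoint. Thus $\sigma_0$ and $\sigma_1$ are odd reflections. Define
$$
T(w)=(1+iw\sigma_0)(1+irw\sigma_1)\,g,\qquad S(w)=\frac{T(w)}{rw^2}.\tag{9}
$$
Then $T(0)=g$ and $S(\infty)=-\sigma_0\sigma_1g=h^{-1}$. Put
$$
\begin{aligned}
Y(w)&=\lim_{N\to\infty}T(w)T(r^2w)\cdots T(r^{2N-2}w)\,g^{-N},\\
Z(w)&=\lim_{N\to\infty}h^N\,S(r^{-2N}w)\cdots S(r^{-4}w)S(r^{-2}w).
\end{aligned}\tag{10}
$$
These are ordered products of the factors
$$
g^nT(r^{2n}w)g^{-n-1}=1+O(r^{2n}),\qquad h^nS(r^{-2n}w)h^{1-n}=1+O(r^{2n}),
$$
respectively. They therefore converge in norm, locally uniformly in $w$ and in $1/w$, respectively. So $Y\in\mathcal U(\vartheta_+)$ is entire in $w$, and $Z\in\mathcal U(\vartheta_-)$ is entire in $1/w$. Moreover,
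$$
Y(w)g=T(w)Y(r^2w),\qquad Z(r^2w)=hZ(w)S(w),\qquad Y(0)=Z(\infty)=1.\tag{11}
$$
Conversely, iteration of (11) shows that (10) is its only solution that is continuous at $0$ and at $\infty$, respectively.

The function $G=ZY$ lies in $\mathcal U(\vartheta)$, and by (11)
$$
hG(w)g=hZ(w)T(w)Y(r^2w)=rw^2G(r^2w).
$$
By Lemmas 4 and 3, $G$ is the connection function of an admissible triple $\{P_\rho,X_\rho,U_\rho\}$, which we call the *model triple* of $\rho$. By (2) and (8),
$$
P_\rho\cong\Lambda(u_1)\oplus(-\Lambda(u_3)),\qquad X_\rho\cong\Lambda(u_2)\oplus(-\Lambda(u_4)).\tag{12}
$$
We define $\pi_\rho$ by letting $\mathbf p,\mathbf x,\mathbf u$ act as $P_\rho,X_\rho,U_\rho$ on $\bigcap_n\big(\mathcal D(P_\rho^n)\cap\mathcal D(X_\rho^n)\big)$. Proposition 9 will show that this is a self-adjoint $\ast$-representation.

## III. Intertwiners, irreducibility and equivalence

**Proposition 5.** *The intertwiners between the model triples of $\rho$ and $\tilde\rho$ are exactly the operators with $R_K=R_L=R_0\oplus R_0$, where $R_0$ is bounded and $R_0u_j=\tilde u_jR_0$ for $j=1,\dots,4$.*

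**Proof.** By Lemma 3(iii) and (6), the intertwiners correspond to the pairs $(R_K,R_L)$ such that $R_K$ intertwines $J$ and $g$, $R_L$ intertwines $J$ and $h$, and $R_LG=\tilde GR_K$. By (8)–(10), every $R_0$ as in the statement gives such a pair.

Conversely, for such a pair we have
$$
\tilde Z(w)^{-1}R_LZ(w)=\tilde Y(w)R_KY(w)^{-1}\qquad(r<|w|<1).
$$
The left side is holomorphic for $r<|w|\le\infty$, and the right side for $|w|<1$. Both are therefore constant. Evaluation at $\infty$ and at $0$ gives $R_L=R_K$ and $R_KY=\tilde YR_K$.

By (11), $R_K$ intertwines $T$, and hence also
$$
T'(0)=i(\sigma_0+r\sigma_1)g=i(1-r\,gh)\,\sigma_0\,g .
$$
It intertwines $g$ and $h$, and $1-r\,gh$ is invertible. So it intertwines $\sigma_0$. Since it also intertwines $J$, it has the form $R_0\oplus R_0$, and then $R_0$ intertwines each $u_j$. ∎

The bijection $R\mapsto R_0$ is linear and respects products and adjoints. Hence it preserves commutants and unitary equivalence.

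**Example 1.** For $\dim M=1$, the representations form a three-dimensional torus. Each has simple eigenvalues $a_+q^k,\,-a_-q^k$ for $P$ and $s_+q^k,\,-s_-q^k$ for $X$, where $k\in\mathbb Z$. The only constraint on the four positive numbers is $a_+a_-s_+s_-\in q^{\mathbb Z}$, and the two spectra determine the representation.

**Example 2.** Let $M=\ell^2(\mathbb Z)$ and let $u_2$ be the bilateral shift. Let $u_1$ change the sign of the zeroth coordinate, and put $u_3=1$, $u_4=(u_1u_2)^{-1}$. This quadruple is irreducible, and $u_4$ is unitarily equivalent to the shift.

We obtain an irreducible representation in which $P$ has a basis of eigenvectors, while $X$ is unitarily equivalent to the ordinary position operator on $L^2(\mathbb R)$. Thus the lattice structure of the momentum spectrum need not pass to the position spectrum.

## IV. A characterization of the model triples

We show that every admissible triple is a model triple. The first step splits one linear factor off a function of class $\mathcal U(\varphi)$.

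**Lemma 6.** *Let $F\in\mathcal U(\varphi)$ on $\mathbb C$ or on $\mathbb C\setminus\{0\}$. Let $a>0$, and suppose that $\varphi$ has a simple zero at $w_0=-i/a$. Then $N=\ker F(w_0)$ satisfies*
$$
N=\operatorname{ran}F^\sharp(w_0),\qquad J_KN=N^\perp .
$$
*The operator $\tau$ that equals $-1$ on $N$ and $1$ on $N^\perp$ is an odd reflection, and*
$$
F(w)=F_1(w)(1+iaw\tau),
$$
*where $F_1\in\mathcal U\big(\varphi/(1+a^2w^2)\big)$ on the same domain.*

**Proof.** From $FF^\sharp=\varphi$ we get $\operatorname{ran}F^\sharp(w_0)\subseteq N$. Differentiating $F^\sharp F=\varphi$ gives $F^\sharp(w_0)F'(w_0)\xi=\varphi'(w_0)\xi$ for $\xi\in N$, which is the reverse inclusion.

Since $\bar w_0=-w_0$, we have $F^\sharp(w_0)=F(-w_0)^*$. Hence $N^\perp=\ker F(-w_0)=J_KN$, so $\tau$ is odd.

The function $F(w)(1-iaw\tau)$ takes the values $F(\pm w_0)(1\mp\tau)=0$ at $\pm w_0$. Therefore $F_1=F(w)(1-iaw\tau)/(1+a^2w^2)$ is holomorphic. The remaining assertions follow by multiplication. ∎

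**Lemma 7.** *Every connection function can be written as $G=ZY$, where $Y\in\mathcal U(\vartheta_+)$ acts on $K$, is entire and has $Y(0)=1$, and $Z\in\mathcal U(\vartheta_-)$ is holomorphic for $0<|w|\le\infty$.*

**Proof.** Apply Lemma 6 successively with $a=1,r,r^2,\dots$. This gives $G=G_kY_k$, where $G_k$ is holomorphic on $\mathbb C\setminus\{0\}$ and
$$
Y_0=1,\qquad Y_{k+1}(w)=(1+ir^kw\tau_k)Y_k(w),\tag{13}
$$
with odd reflections $\tau_k$. The $Y_k$ converge in norm, locally uniformly, to an entire function $Y\in\mathcal U(\vartheta_+)$. It satisfies $Y(0)=1$ and $\|Y(w)\|\le\prod_{k\ge0}(1+r^k|w|)$.

Away from the zeros of $\vartheta_+$, the $G_k$ converge locally uniformly to $Z=GY^\sharp/\vartheta_+$. By the maximum principle they converge on all of $\mathbb C\setminus\{0\}$. So $Z$ is holomorphic there, $Z\in\mathcal U(\vartheta_-)$, and $G=ZY$.

It remains to treat $w=\infty$. Since $g$ and $h$ are unitary, (7) gives $\|G(w)\|\le\exp O(\log^2|w|)$ as $|w|\to\infty$. The same bound holds for $Y^\sharp$. On the circles $|w|=r^{-n-1/2}$, $n\ge0$, we have
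$$
|\vartheta_+(w)|\ge\prod_{j\ge0}(1-r^{2j+1})^2>0 .
$$
By the maximum principle between consecutive circles, $\|Z(w)\|\le\exp O(\log^2|w|)$.

For real $w$ with $|w|\ge1$, on the other hand, $\|Z(w)\|^2\le\vartheta_-(w)\le\vartheta_-(1)$. Apply the maximum principle to $Z(w)\exp(-\varepsilon(\mp iw)^{1/2})$ on the two regions $\{|w|\ge1,\ \pm\operatorname{Im}w\ge0\}$, and let $\varepsilon\downarrow0$. It follows that $Z$ is bounded for $|w|\ge1$. Its singularity at $\infty$ is therefore removable. ∎

**Proposition 8.** *Every admissible triple is unitarily equivalent to a model triple.*

**Proof.** Factor the connection function as in Lemma 7. The operator $Z(\infty):K\to L$ is unitary and intertwines the gradings. We use it to identify $L$ with $K$, so that $Z(\infty)=1$. By (7),
$$
T(w):=Y(w)\,g\,Y(r^2w)^{-1}=rw^2\,Z(w)^{-1}h^{-1}Z(r^2w).\tag{14}
$$
The middle expression is holomorphic for $|w|<r^{-2}$. The right one is holomorphic for $r<|w|<\infty$, and equals $rw^2h^{-1}+O(|w|)$ at infinity. Hence $T$ is a quadratic polynomial with $T(0)=g$ and leading coefficient $rh^{-1}$.

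Since $\vartheta_+(w)/\vartheta_+(r^2w)=(1+w^2)(1+r^2w^2)$, we have $T\in\mathcal U\big((1+w^2)(1+r^2w^2)\big)$. Apply Lemma 6 to $Tg^{-1}$, first with $a=r$ and then with $a=1$. This gives odd reflections $\sigma_0,\sigma_1$ with
$$
T(w)g^{-1}=T_2(w)(1+iw\sigma_0)(1+irw\sigma_1).
$$
The function $T_2$ is entire. It is bounded at infinity, because each of the two linear factors has an inverse of size $O(1/|w|)$. As $T_2(0)=1$, we get $T_2=1$. Comparing leading coefficients gives $h^{-1}=-\sigma_0\sigma_1g$, that is, $\sigma_1=-gh\sigma_0$.

Let $M=\ker(J_K-1)$, and identify $\ker(J_K+1)$ with $M$ by means of $\sigma_0$. Then $g,h,\sigma_0,\sigma_1$ take the form (8) for certain unitaries $u_1,\dots,u_4$. The self-adjointness of $\sigma_1$ gives $u_1u_2u_3u_4=1$.

Now $T$ is the polynomial (9), and (14) is the system (11). So $Y$ and $Z$ are given by (10), and $G$ is the connection function of the model triple of $(u_1,\dots,u_4)$. Lemma 3(iii) provides the unitary equivalence. ∎

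## V. $\ast$-Representations of the algebra

**V.1.** Let $\pi$ be any $\ast$-representation of $\mathcal A(q)$. Denote by $P,X,U$ the closures of $\pi(\mathbf p),\pi(\mathbf x),\pi(\mathbf u)$. Then $U$ is unitary, and the scaling relations in (1) hold for $P,X$ and for their adjoints. The operators $\pi(\mathbf{xp})$ and $\pi(\mathbf{px})$ are restrictions of $B$ and $B^*$.

**Proposition 9.** *The map $\pi\mapsto\{P,X,U\}$ is a bijection from the self-adjoint $\ast$-representations on $\mathcal H$ onto the admissible triples on $\mathcal H$. Its inverse is restriction to*
$$
\mathcal D=\bigcap_n\big(\mathcal D(P^n)\cap\mathcal D(X^n)\big).
$$
*Representations and triples have the same intertwiners.*

**Proof.** Let $\pi$ be self-adjoint, let $z\neq0$, and let $f\in\ker(P^*-z)$. For $f'\in\mathcal D(\pi)$,
$$
\langle\pi(\mathbf x)f',zf\rangle=\langle\pi(\mathbf x)f',P^*f\rangle=\langle\pi(\mathbf{px})f',f\rangle=\langle f',Bf\rangle .
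$$
So $f\in\mathcal D(X^*)$ and $X^*f=z^{-1}Bf$. Also $U^{\pm1}f\in\ker(P^*-q^{\mp1}z)$.

The linear span of the spaces $\ker(P^*-z)$, $z\ne0$, is therefore invariant under $P^*$, $X^*$ and $U^{\pm1}$. Consequently it lies in $\mathcal D(\pi(a)^*)$ for every word $a$ in the generators, and hence in $\mathcal D(\pi)$. Since $\pi(\mathbf p)$ is symmetric, $\ker(P^*\mp i)=\{0\}$. Thus $P$ is self-adjoint.

The same argument, with $B^*$ in place of $B$, applies to $X$. The last equation in (1) holds on $\mathcal D(\pi)$ and extends by continuity. So the triple is admissible.

Now let an admissible triple be given. By (1) and self-adjointness,
$$
XP=B\ \text{ on }\mathcal D(P),\qquad PX=B^*\ \text{ on }\mathcal D(X),\tag{15}
$$
where the products are defined on the whole of these domains. Both $B$ and $B^*$ preserve each $\mathcal D(P^n)$ and each $\mathcal D(X^n)$. Hence $\mathcal D$ is invariant under $P,X,U^{\pm1}$.

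Let $\mathcal D_P$ be the space of vectors whose spectral support for $P$ is a compact subset of $\mathbb R\setminus\{0\}$. On $\mathcal D_P$ we have $X=BP^{-1}$, so $X\mathcal D_P\subseteq\mathcal D_P$ and $\mathcal D_P\subseteq\mathcal D$. Thus $\mathcal D$ is a core for every $P^n$, and likewise for every $X^n$.

We obtain a $\ast$-representation $\pi'$ on $\mathcal D$ with $\pi'(\mathbf p^n)^*=P^n$ and $\pi'(\mathbf x^n)^*=X^n$. It is therefore self-adjoint. If the triple came from a self-adjoint $\pi$, then $\pi'$ extends $\pi$, and so
$$
\mathcal D\subseteq\bigcap_a\mathcal D(\pi(a)^*)=\mathcal D(\pi).
$$
Thus $\pi'=\pi$. The statement on intertwiners follows by taking closures and by the formula for $\mathcal D$. ∎

In particular, every self-adjoint $\ast$-representation satisfies all hypotheses of Proposition 6 in ref. 13, since $\mathcal D_P\subseteq\mathcal D$. The hypothesis (i) of that proposition can also be deleted. Its hypotheses (ii) and (iii) imply (1) by closure, and the domain can then be replaced by $\mathcal D$.

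**V.2.** Arbitrary representations are handled by doubling. An off-diagonal matrix of the kind used below appears in ref. 14 for one particular representation.

**Proposition 10.** *For every $\ast$-representation $\pi$ on $\mathcal H$, the operators*
$$
\hat P=\begin{pmatrix}0&P^*\\P&0\end{pmatrix},\qquad
\hat X=\begin{pmatrix}0&X\\X^*&0\end{pmatrix},\qquad\hat U=U\oplus U
$$
*form an admissible triple on $\mathcal H\oplus\mathcal H$. The isometry $f\mapsto2^{-1/2}(f,f)$ intertwines $\pi$ with the self-adjoint $\ast$-representation of this triple.*

**Proof.** Since $P$ and $X$ are closed and densely defined, $\hat P$ and $\hat X$ are self-adjoint. The scaling relations are clear. For $f_1,f_2'\in\mathcal D(\pi)$, $f_1'\in\mathcal D(X^*)$ and $f_2\in\mathcal D(P^*)$ we have
$$
\langle Pf_1,X^*f_1'\rangle=\langle\pi(\mathbf{xp})f_1,f_1'\rangle=\langle Bf_1,f_1'\rangle,
$$
$$
\langle P^*f_2,Xf_2'\rangle=\langle f_2,\pi(\mathbf{px})f_2'\rangle=\langle Bf_2,f_2'\rangle .
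$$
These identities extend by continuity to $f_1\in\mathcal D(P)$ and $f_2'\in\mathcal D(X)$. Their sum is the last equation in (1).

On the vectors $(f,f)$ with $f\in\mathcal D(\pi)$, the three operators act as the generators do in $\pi$. These vectors therefore lie in the domain described in Proposition 9. ∎

**Proof of Theorem 1.** Proposition 9 translates Proposition 8 into (a), Proposition 5 into (b), and (12) into (c). Part (d) is Proposition 10. ∎

## VI. The spectra of $P$ and $X$

**VI.1.** By Theorem 1, two self-adjoint operators occur, each up to unitary equivalence, as $P$ and $X$ of one self-adjoint $\ast$-representation exactly when they have the form (12) with $u_1u_2u_3u_4=1$. The condition on the $u_j$ does not involve $q$. If $\dim M=n<\infty$, we say that the representation has *multiplicity* $n$. In this case the condition can be written as a list of inequalities.

For $I=\{i_1<\dots<i_k\}\subseteq\{1,\dots,n\}$ and a complete flag $(F_i)$ in $\mathbb C^n$, let $\Sigma_I$ be the Schubert variety of $k$-planes $N$ with $\dim(N\cap F_{i_j})\ge j$ for all $j$. Let $\langle I_1,\dots,I_4\rangle_d$ be the number of holomorphic maps of degree $d$ from $\mathbb P^1$ to the Grassmannian that send four fixed distinct points into general translates of $\Sigma_{I_1},\dots,\Sigma_{I_4}$. It is taken to be $0$ if this number is infinite.

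We use the following theorem of Agnihotri and Woodward (ref. 1, Theorem 3.1) and Belkale (ref. 2). Suppose that
$$
\lambda^{(j)}_1\ge\dots\ge\lambda^{(j)}_n\ge\lambda^{(j)}_1-1\qquad(j=1,\dots,4)\tag{16}
$$
and that $\sum_i\lambda_i^{(j)}=0$ for each $j$. Then there are $u_j\in SU(n)$ with eigenvalues $e^{2\pi i\lambda^{(j)}_1},\dots,e^{2\pi i\lambda^{(j)}_n}$ and $u_1u_2u_3u_4=1$ if and only if
$$
\sum_{j=1}^4\sum_{i\in I_j}\lambda_i^{(j)}\le d\qquad\text{whenever }\langle I_1,\dots,I_4\rangle_d\ne0 .\tag{17}
$$
Here $d\geq 0$, and the $I_j$ have a common cardinality $k$ with $0<k<n$.

**Corollary 11.** *Let four lists $(\lambda^{(j)}_i)_{i=1}^n$ of real numbers be given modulo $\mathbb Z$. We ask for a self-adjoint $\ast$-representation of multiplicity $n$ whose eigenvalues, counted with multiplicity and with $l\in\mathbb Z$, are*
$$
q^{\,l+\lambda_i^{(1)}},\ -q^{\,l+\lambda_i^{(3)}}\ \text{ for }P,\qquad q^{\,l+\lambda_i^{(2)}},\ -q^{\,l+\lambda_i^{(4)}}\ \text{ for }X.
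$$
*It is necessary that $\sum_{i,j}\lambda^{(j)}_i\in\mathbb Z$. If this holds, choose representatives that satisfy (16) and have total sum $0$. Then such a representation exists if and only if (17) holds.*

**Proof.** The first condition is $\det(u_1u_2u_3u_4)=1$. The invertible move $(\lambda_1,\dots,\lambda_n)\mapsto(\lambda_2,\dots,\lambda_n,\lambda_1-1)$ preserves (16) and lowers the sum by one. So representatives as stated exist.

Let $\mu_j$ be the mean of the $j$-th list, so that $\sum_j\mu_j=0$. Replacing $u_j$ by $e^{-2\pi i\mu_j}u_j\in SU(n)$ changes neither the product of the $u_j$ nor the left side of (17). Now combine the quoted theorem with Theorem 1. ∎

**Example 3.** For $n=2$ put $\delta_j=\lambda^{(j)}_1-\lambda^{(j)}_2\in[0,1]$. Then (17) reduces to the inequalities of Biswas (ref. 4):
$$
0\le\delta_1+\delta_2+\delta_3+\delta_4-2\delta_j\le2\qquad(j=1,\dots,4).
$$

In infinite multiplicity, the reduction to four unitaries with product $1$ remains exact, but we do not claim a description by inequalities.

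**VI.2.** We finally express the results in the parameters of ref. 13. Write $K=K_+\oplus K_-$ and $P_0=A_+\oplus(-A_-)$ with $A_\pm$ positive. By (15),
$$
BP^{-1}\subseteq X\subseteq X_{\max}:=P^{-1}B^* .
$$
The operator $BP^{-1}$ is the symmetric operator whose extensions are studied in ref. 13. For $f\in\mathcal H$ put $f_n=q^{-n/2}\Pi_KU^nf$. We use two facts from Lemma 1 and Proposition 3 of that paper.

First, every $f\in\mathcal D(X_{\max})$ has limits $f_e=\lim f_{2n}$ and $f_o=\lim f_{2n+1}$ as $n\to+\infty$. Any prescribed pair of limits is attained by the vector with $f_n=0$ for $n<0$ and $f_n$ depending only on the parity of $n$ for $n\ge0$. The graph norm of this vector is $O(\|f_e\|+\|f_o\|)$.

Second, put $\partial_\pm f=|P_0|^{-1/2}(f_e\pm f_o)$. The self-adjoint extensions of $BP^{-1}$ with $U$-invariant domain are the restrictions $X_{V,W}$ of $X_{\max}$ defined by
$$
\partial_+f\in\operatorname{Gr}V,\qquad\partial_-f\in\operatorname{Gr}W .
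$$
Here $V,W:K_-\to K_+$ are arbitrary unitaries, and $\operatorname{Gr}V=\{V\xi\oplus\xi:\xi\in K_-\}$. The factor $|P_0|^{-1/2}$ absorbs the weight $t^{-1}$ used in ref. 13.

Put $\theta_k=\pi k-i\ell/2$ and $\hat f(\theta)=\sum_ne^{in\theta}\Pi_KU^nf$. Suppose that $f\in\mathcal D(X_{\max})$ and that this series converges for $\operatorname{Im}\theta>-\ell/2$. Then $\hat f(\theta_k+i\varepsilon)=\sum_n(-1)^{kn}e^{-n\varepsilon}f_n$, and Abel summation gives
$$
\lim_{\varepsilon\downarrow0}2\varepsilon\,\hat f(\theta_k+i\varepsilon)=f_e+(-1)^kf_o .\tag{18}
$$
This applies to $\eta\in L$, for which $\hat\eta=C^\sharp\eta$.

**Proposition 12.** *Let $X=X_{V,W}$ and $w_k=-ir^{-k}$. Put $N_k=e^{i\pi k\alpha}\operatorname{Gr}V$ for even $k$, and $N_k=e^{i\pi k\alpha}\operatorname{Gr}W$ for odd $k$. Define $Y_k$ by (13), where $\tau_k$ equals $-1$ on $Y_k(w_k)N_k$ and $1$ on its orthogonal complement. Let $Y=\lim Y_k$.*

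*Then $Y(w)gY(r^2w)^{-1}$ is a quadratic polynomial. Its leading coefficient is $r\,(h_+\oplus h_-)^{-1}$ with unitaries $h_\pm$ on $K_\pm$, and*
$$
X_{V,W}\cong\Lambda(h_+)\oplus(-\Lambda(h_-)).
$$
*Conversely, $V$ and $W$ are recovered from $Y$ by $N_k=\ker Y(w_k)$, $k=0,1$.*

**Proof.** By (6),
$$
\hat\eta(\theta)=\Phi^\sharp(\theta)^{-1}e^{-i\theta\alpha}G^\sharp(w)e^{-i\theta\beta}\eta .
$$
At $\theta=\theta_k$ we have $w=w_k$ and $e^{-i\theta_k\alpha}=|P_0|^{1/2}e^{-i\pi k\alpha}$, and $\Phi^\sharp$ has a simple zero. By (18) and Lemma 6, the image of $L$ under $\partial_+$ (for even $k$) or $\partial_-$ (for odd $k$) is therefore
$$
e^{-i\pi k\alpha}\operatorname{ran}G^\sharp(w_k)=e^{-i\pi k\alpha}\ker G(w_k).
$$
Since $L\subseteq\mathcal D(X)$, this gives $\ker G(w_k)\subseteq N_k$. The grading maps each of these two spaces onto its orthogonal complement, so they are equal.

In the proof of Lemma 7, $Y_k(w_k)$ is invertible, and hence $\ker G_k(w_k)=Y_k(w_k)N_k$. The $\tau_k$ of that proof are thus the ones in the statement. The assertions on the polynomial and on $X_{V,W}$ follow from (14) and (2). The last assertion holds because $Z(w_k)$ is invertible for $k\ge0$. ∎

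The spectrum as a set also has a closed form. Put
$$
\psi(y)=\sum_{n\in\mathbb Z}q^{n(n-1)/2}(iy)^n,\qquad b(y)=\frac{\psi(-y)}{\psi(y)} .
$$
By the Jacobi triple product, $\psi$ vanishes only on $iq^{\mathbb Z}$. For real $y\ne0$ we have $|b(y)|=1$ and $b(qy)=-b(y)$. The next result is an operator analogue of the secular equation of ref. 6, and the vectors $\Omega_x\xi$ in its proof generalize the eigenvectors found there.

**Proposition 13.** *A real number $x\ne0$ lies in the spectrum of $X_{V,W}$ if and only if $1$ lies in the spectrum of the unitary*
$$
\Theta(x)=b(xA_-)\,W^*\,b(xA_+)\,V .
$$

**Proof.** Let $\Psi_x(\theta)=\sum_nq^{n^2/2}(ixe^{i\theta}P_0)^n$. For $\xi\in K$, define $f=\Omega_x\xi\in\mathcal H$ by $\hat f=\Psi_x\xi/E^\sharp$. The map $\Omega_x$ is bounded below, because $E^\sharp$ is bounded on $\mathbb R$ and the zeroth Fourier coefficient of $\Psi_x$ is $1$.

The function $\hat f$ is holomorphic for $\operatorname{Im}\theta>-\ell/2$, so $f\in\mathcal D(P)$. A shift of the summation index gives
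$$
xP_0\hat f(\theta+i\ell)=m^\sharp(\theta)\hat f(\theta).
$$
This says $xPf=B^*f$, that is, $X_{\max}f=xf$. With $c=\prod_{j\ge1}(1-q^{2j})^{-1}$, equation (18) yields
$$
\partial_\pm\Omega_x\xi=c\,|P_0|^{-1/2}\psi(\pm xP_0)\xi .
$$
Write $|P_0|^{-1/2}\xi=\xi_+\oplus\xi_-$. The two boundary conditions then read
$$
\psi(xA_+)\xi_+=V\psi(-xA_-)\xi_-,\qquad\psi(-xA_+)\xi_+=W\psi(xA_-)\xi_- .
$$
All the operators in these equations are bounded and invertible. Eliminating $\xi_+$ gives $\Theta(x)\zeta=\zeta$ for $\zeta=\psi(-xA_-)\xi_-$. Hence $1\in\sigma(\Theta(x))$ if and only if there are vectors $\xi_j\in K$ with
$$
\liminf\|\xi_j\|>0,\qquad\operatorname{dist}(\partial_+\Omega_x\xi_j,\operatorname{Gr}V)\to0,\qquad\operatorname{dist}(\partial_-\Omega_x\xi_j,\operatorname{Gr}W)\to0.\tag{19}
$$

Suppose that (19) holds. We can correct $\Omega_x\xi_j$ by vectors whose graph norms tend to $0$, so that the boundary conditions hold exactly. The corrected vectors are approximate eigenvectors of $X$, and so $x\in\sigma(X)$.

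Conversely, let $x\in\sigma(X)$. By (2) and $\Theta(qx)=\Theta(x)$, we may assume that $x\in\sigma(X_0)$. Choose unit vectors $\eta_j\in L$ with $(X_0-x)\eta_j\to0$.

The function $D=EC$ is entire by (6), and it is $2\pi$-periodic. By (4) it satisfies $X_0D(\theta-i\ell)P_0=iq^{-1/2}e^{i\theta}D(\theta)$. Its Fourier coefficients thus obey $D_{n-1}=-iq^{1/2-n}X_0D_nP_0$, and therefore
$$
D^\sharp(\theta)=\sum_nq^{n^2/2}(ie^{i\theta}P_0)^n\,D_0^*\,X_0^n .
$$
Put $\xi_j=D_0^*\eta_j$. Then $D^\sharp(\theta)\eta_j-\Psi_x(\theta)\xi_j\to0$ for every $\theta$.

At $\theta=0$ we have $\|D^\sharp(0)\eta_j\|=E(0)>0$, so $\liminf\|\xi_j\|>0$. At $\theta=\theta_0$ and $\theta=\theta_1$, equation (18) gives $\partial_\pm(\eta_j-\Omega_x\xi_j)\to0$. Since $\eta_j\in\mathcal D(X_{V,W})$, this proves (19). ∎

**Example 4.** In Example 1, $V$ and $W$ are numbers of modulus one, and the eigenvalues of $X_{V,W}$ are the real solutions $x\neq0$ of
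$$
b(xa_+)\,b(xa_-)=W/V .
$$
Take $a_+=a_-=q$ and $V=W$. Since $\psi(q^{1/2})$ is real, the eigenvalues are $\pm q^{k+1/2}$, $k\in\mathbb Z$. This is the type of representation treated in ref. 5.
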